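\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amsthm,amssymb}

\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\MM{{\mathbb M}}
\def\A{{\mathcal A}}
\def\C{{\mathcal C}}
\def\D{{\mathcal D}}
\def\H{{\mathcal H}}
\def\K{{\mathcal K}}
\def\M{{\mathcal M}}
\def\N{{\mathcal N}}
\def\R{{\mathcal R}}
\def\<{\langle}
\def\>{\rangle}
\def\Ad{\operatorname{Ad}}
\def\id{\mathrm{id}}
\def\Re{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Modular compactness and the split property\\ in two-dimensional conformal field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
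\maketitle

\begin{abstract}
Diffeomorphism covariance forces the split property on the circle, but not in two spacetime dimensions. We determine what is missing: a two-dimensional conformal net is split if and only if its local algebras are injective and it satisfies \emph{modular compactness}. Compactness may be replaced by the uniform decay of vacuum correlations.

In particular, a two-dimensional conformal net with injective local algebras is split as soon as its conformal Hamiltonian has a \emph{gap} above the vacuum. Nothing is assumed about the rest of the spectrum.
\end{abstract}

\section{Introduction}

The split property says that regions at a positive spacelike distance can be prepared independently. Since it was first verified for free fields \cite{Buchholz74} and its operator algebraic content was worked out \cite{DL}, it has been tied to the idea that a bounded region should carry few states of bounded energy. Haag and Swieca expressed this idea by a \emph{compactness} condition \cite{HS}. It was the stronger, quantitative condition of \emph{nuclearity} that turned out to imply the split property \cite{BW}.

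Buchholz, D'Antoni and Longo put both conditions in modular form \cite{BDL90}. For double cones $O_1\Subset O$, consider the map
\[
 \A(O_1)\ni b\longmapsto \Delta_O^{1/4}b\,\Omega ,
\]
where $\Delta_O$ is the vacuum modular operator of $\A(O)$. If this map is nuclear, the inclusion $\A(O_1)\subset\A(O)$ is split; if the inclusion is split, the map is compact. The split property itself corresponds to an operator space version of nuclearity \cite{Fidaleo}, again a summability condition. This leaves the question whether, in a given class of theories, the qualitative condition of compactness already suffices.

For conformal nets on the circle the question has disappeared. Morinelli, Tanimoto and Weiner proved that they are all split \cite{MTW}, and Henriques and Tener have recently shown that they all satisfy the trace class condition \cite{HT26}. In two dimensions neither statement holds: \cite{MTW} also contains a diffeomorphism covariant net that violates modular compactness, and hence is not split. The split property therefore remains a hypothesis in the two-dimensional theory, for instance as part of complete rationality \cite{KL}. The known ways of checking it require quantitative control on the number of states: nuclearity, a trace class heat kernel \cite{BDL07}, or conditions on an extension of a net already known to be split \cite{BD}.

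Here we characterize the split two-dimensional conformal nets. Every split net has injective local algebras. We prove that among nets with injective local algebras, \emph{the split property is equivalent to modular compactness}. It is also equivalent to the decay of vacuum correlations, uniformly on the unit balls of the two algebras, at no prescribed rate. A gap above the vacuum in the spectrum of the conformal Hamiltonian is thus sufficient, even if the remaining spectrum is continuous or has infinite multiplicity. To our knowledge, no earlier result derives the split property of these nets from compactness or from a gap. We stress that injectivity is part of the characterization: we do not derive it from the other axioms.

The proof starts from the method of \cite{MTW}, which has its origin in the conformal cluster theorem \cite{FJ}. One inserts $z^{L_0}$ between two commuting local algebras, writes the resulting functional in terms of two vectors built from the stress-energy tensor, and uses the Cauchy formula to reach the product state at $z=0$. In two dimensions one has to insert $e^{-s_+L_0^+-s_-L_0^-}$, and the functionals $F(s_+,s_-)$ so obtained are periodic in neither variable. There is no contour to integrate over. What remains of periodicity is the integrality of the spin,
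\[
 F(s_++2\pi i,s_-)=F(s_+,s_-+2\pi i).
\]
Our observation is that on operators which are insensitive to $s_-$, this relation \emph{is} periodicity in $s_+$. On them the Cauchy argument works. It does not give the product state, but it gives a Liouville theorem, valid for every two-dimensional conformal net: shrinking one of the two regions to a point leaves no invariant observable there.

Next we probe the small region by matrix algebras and look at the vectors in the natural cone that represent the resulting states. Their energy is bounded in terms of the central charges, whatever the size of the matrices. Together with the Liouville theorem, this makes them almost invariant under the M\"obius group. Uniform clustering then forces them to be almost product vectors, and injectivity takes us from matrices back to the local algebra.

Several ideas are borrowed. We obtain the two vectors from the representation of the semigroup of annuli \cite{Neretin,HT24,HT25}, which takes the place of the local factorization of $r^{L_0}$ in \cite{MTW}. We use Borchers' analyticity argument \cite{Borchers67} and the noncommutative Beurling--Deny inequality \cite{Cipriani}. Minimizing null energy over purifications comes from work on the quantum null energy condition \cite{Wall,CF}. The overall plan imitates ergodic theory, where the Liouville property gives amenability \cite{KV}, which conflicts with strong ergodicity \cite{CFW,Schmidt}. That a Liouville theorem should hold is suggested by the picture of Kontsevich and Soibelman, in which the target space of a conformal field theory has nonnegative Ricci curvature \cite{KS}.

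Section \ref{prel} fixes the setting. The holomorphic family is constructed in Section \ref{holo}, and the Liouville theorem is proved in Section \ref{fixed}. Section \ref{energy} contains the energy estimate, and Section \ref{main} the main result. Section \ref{outlook} lists what remains open.

\section{Preliminaries}\label{prel}

The Einstein cylinder is $\RR^2/\ZZ(2\pi,-2\pi)$, with light-cone coordinates $(\vartheta_+,\vartheta_-)$. A \textbf{double cone} is the image of a product of two open intervals of length less than $2\pi$. Its spacelike complement $O'$ is again a double cone. Let $\D$ be the product of two copies of the universal cover of $\mathrm{Diff}^+(S^1)$, and $G\subset\D$ the product of the two universal covers of the M\"obius group. We use the Minkowski chart $u_\pm=\tan(\vartheta_\pm/2)$, in which two points are spacelike separated when their differences in $u_+$ and in $u_-$ have opposite signs.

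A \textbf{two-dimensional conformal net} assigns to each double cone $O$ a von Neumann algebra $\A(O)$ on a Hilbert space $\H$, subject to the following axioms.
\begin{enumerate}
\item {\sc Isotony and locality}: $\A(O_1)\subset\A(O_2)$ if $O_1\subset O_2$, and $\A(O')\subset\A(O)'$.
\item {\sc Covariance}: there is a strongly continuous projective unitary representation $U$ of $\D$, restricting to a true representation of $G$, with $\Ad U(\gamma)(\A(O))=\A(\gamma O)$. If $\gamma$ is the identity on $O$, then $\Ad U(\gamma)$ is the identity on $\A(O)$.
\item {\sc Positive energy and integer spin}: the generators $L_0^\pm$ of the two rotation groups are positive, and $e^{2\pi iL_0^+}=e^{2\pi iL_0^-}$.
\item {\sc Vacuum}: the $G$-invariant vectors are the multiples of a unit vector $\Omega$, which is cyclic for the net.
\end{enumerate}
Conformal nets on Minkowski space, as defined in \cite{KL,MTW}, extend to the cylinder and satisfy these axioms. We write $\omega=\<\Omega,\,\cdot\,\Omega\>$ and $H=L_0^++L_0^-$. The kernel of $H$ is $\CC\Omega$, and $E_\Omega$ denotes the projection onto it. The following consequences are standard; see \cite{BGL} and \cite[Section 2]{KL}.
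\begin{itemize}
\item[5.] {\sc Reeh--Schlieder property}: $\Omega$ is cyclic and separating for each $\A(O)$.
\item[6.] {\sc Haag duality}: $\A(O)'=\A(O')$.
\item[7.] {\sc Bisognano--Wichmann property}: the modular group of $(\A(O),\Omega)$ is the image under $U$ of a one-parameter subgroup of $G$.
\item[8.] {\sc Virasoro subspace}: the closed span of $U(\D)\Omega$ is the tensor product $\H_{c_+}\otimes\H_{c_-}$ of two vacuum representations of the Virasoro algebra.
\end{itemize}
We need two facts about each of the two stress-energy tensors \cite{FH}. First, the generator of the flow of a smooth nonnegative vector field supported in an interval is bounded below. (This passes from the Virasoro subspace to $\H$, because the generator is affiliated with a local algebra and $\Omega$ is separating.) Second, let $P$ generate the translations in a M\"obius coordinate $y$ on one of the two circles, and let $\gamma$ be a compactly supported diffeomorphism of the $y$-line. Then, with $c$ the corresponding central charge,
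\begin{equation}\label{eq:FH}
 \|P^{1/2}U(\gamma)\Omega\|^2=\frac{c}{12\pi}\int_\RR\Big(\frac{d}{dy}\,\gamma'(y)^{-1/2}\Big)^2dy .
\end{equation}

From now on we fix
\[
 O=(-1,1)^2,\quad O_0=(-\tfrac12,\tfrac12)^2,\quad \M=\A(O)',\quad \N=\A(O_0),\quad \R=\M\vee\N .
\]
The commutant of $\R$ contains $\A((\frac12,1)\times(-1,-\frac12))$, so $\Omega$ is separating for $\R$. By Haag duality, $U(\gamma_+,\gamma_-)$ commutes with $\M$ whenever both $\gamma_\pm$ are supported in $(-1,1)$. Let $\Delta$ and $J$ be the modular objects of $(\A(O),\Omega)$. For $s_\pm\ge0$, let $\alpha_{s_+,s_-}$ be the adjoint action of the dilation $u_\pm\mapsto e^{-s_\pm}u_\pm$.

\begin{definition}
The net is \textbf{split} if for all double cones $O_1\Subset O_2$, that is $\overline{O_1}\subset O_2$, there is a type I factor between $\A(O_1)$ and $\A(O_2)$. It satisfies \textbf{modular compactness} if $\A(O_1)\ni b\mapsto\Delta^{1/4}b\Omega$ is compact for all $O_1\Subset O$. It is \textbf{uniformly clustering} if
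\[
 \kappa(s):=\sup\big\{|\omega(ab)-\omega(a)\omega(b)| : a\in\M,\ b\in\A(e^{-s}O),\ \|a\|,\|b\|\le1\big\}
\]
tends to $0$ as $s\to\infty$. It has a \textbf{gap} if $0$ is isolated in the spectrum of $H$.
\end{definition}

Let $\MM_n$ denote the $n\times n$ matrices, with matrix units $e_{ij}$. The algebra $\M\otimes\MM_n$ acts standardly on $\H\otimes\MM_n$, where the second factor carries the Hilbert--Schmidt product. We use the natural cone of $\Omega\otimes1$, with conjugation $\hat J(\xi\otimes y)=J\xi\otimes y^*$. Recall from \cite{Haagerup75} that the cone is self-dual, and that each normal positive functional $\phi$ is represented by a unique vector $\Psi_\phi$ in it. Moreover,
\begin{equation}\label{eq:PS}
 \|\Psi_\phi-\Psi_{\phi'}\|^2\le\|\phi-\phi'\| .
\end{equation}
Every $\hat J$-fixed vector is a difference of two vectors in the cone with orthogonal supports. Operators on $\H$ will act on the first factor without change of notation.

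The vector fields $\frac14(1+u)^2\partial_u$ and $\frac14(1-u)^2\partial_u$, for $u=u_\pm$, have positive generators $P_1^\pm$ and $P_2^\pm$. The sum $P_1^\pm+P_2^\pm$ has closure $L_0^\pm$. We call these four operators the \textbf{edge generators}. The first lemma is a known consequence of Borchers' theorem; compare \cite{BDL07}.

\begin{lemma}\label{lem:borchers}
For an edge generator $P$ and $t\ge0$, the operator $e^{-tP}$ preserves the natural cone in $\H\otimes\MM_n$. For $a\in\M$, $b\in\A(O)$ and $s_\pm\ge0$,
\begin{align}
 \Delta^{1/4}\alpha_{s_+,s_-}(b)\Omega&=e^{-s_+L_0^+-s_-L_0^-}\Delta^{1/4}b\Omega,\label{eq:dil}\\
 \omega(a\,\alpha_{s_+,s_-}(b))&=\<\Delta^{-1/4}a^*\Omega,\ e^{-s_+L_0^+-s_-L_0^-}\Delta^{1/4}b\Omega\>.\label{eq:corr}
\end{align}
\end{lemma}
\begin{proof}
Put $V(t)=e^{\epsilon itP}$, with $\epsilon=-1$ for $P_1^\pm$ and $\epsilon=1$ for $P_2^\pm$. Then $\Ad V(t)$ maps $\A(O)$ into itself for $t\ge0$. By \cite{Borchers92}, $\Delta^{ir}V(t)b\Omega=V(e^{-2\pi\epsilon r}t)\Delta^{ir}b\Omega$ for real $r$. Both sides continue analytically to $r=-i/4$, which gives
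\[
 \Delta^{1/4}\Ad V(t)(b)\,\Omega=e^{-tP}\Delta^{1/4}b\Omega .
\]
The natural cone is the closure of the set of vectors $\Delta^{1/4}x(\Omega\otimes1)$, with $x$ positive in the commutant of $\M\otimes\MM_n$. Since $\Ad V(t)\otimes\id$ preserves positivity, the first claim follows.

The two contracting vector fields add up to $\frac14(1-u)^2\partial_u-\frac14(1+u)^2\partial_u=-u\partial_u$. The Trotter formula, applied in $G$ and to the semigroups $e^{-tP_j^\pm}$, therefore gives \eqref{eq:dil}; the limit on the left is controlled by $\|\Delta^{1/4}x\Omega\|^2\le\|x\Omega\|\|x^*\Omega\|$. Finally \eqref{eq:corr} follows, because $a^*\Omega$ lies in the domain of $\Delta^{-1/2}$.
\end{proof}

Define $\Xi_s:\A(O)\to\H$ by $\Xi_s(b)=(e^{-sH}-E_\Omega)\Delta^{1/4}b\Omega$.

\begin{lemma}\label{lem:cluster}
The net is uniformly clustering if and only if $\|\Xi_s\|\to0$. This is the case if it has a gap, or if it satisfies modular compactness.
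\end{lemma}
\begin{proof}
By \eqref{eq:corr}, $\kappa(s)\le\|\Xi_s\|$. Taking $a=JbJ$ in \eqref{eq:corr} gives $\|\Xi_s\|^2\le\kappa(2s)$. If there is a gap, $e^{-sH}\to E_\Omega$ in norm. In general this convergence is strong, hence uniform on compact sets, and $\Xi_{s+1}(b)=(e^{-sH}-E_\Omega)\Delta^{1/4}\alpha_{1,1}(b)\Omega$ by \eqref{eq:dil}.
\end{proof}

The next criterion goes back to \cite{Buchholz74}. We give a proof that does not require $\R$ to be a factor.

\begin{proposition}\label{prop:product}
If $\R$ has a normal state $\phi$ with $\phi(ab)=\omega(a)\omega(b)$ for $a\in\M$ and $b\in\N$, then the net is split.
\end{proposition}
\begin{proof}
The GNS representation of $\phi$ is a normal homomorphism $\pi:\R\to\M\bar\otimes\N$ with $\pi(ab)=a\otimes b$. Its kernel is $(1-z)\R$ for a central projection $z\ne0$. Choose double cones $O_1\Subset O_0$ and $O_2\Supset O$, and put $\R_1=\A(O_2)'\vee\A(O_1)$.

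Let $x\in\R_1$ with $\pi(x)=0$. For small $t$, the map $\Ad e^{itH}$ sends $\R_1$ into $\R$, and $\pi$ intertwines it with $\Ad(e^{itH}\otimes e^{itH})$. Hence $xe^{-itH}z\Omega=0$ for small $t$, and so for all $t$ because $H\geq0$. Averaging over $t$ gives $\omega(z)x\Omega=0$. As $\Omega$ is separating, $\omega(z)>0$ and $x=0$.

Thus $\pi$ is an isomorphism of $\R_1$ onto $\A(O_2)'\bar\otimes\A(O_1)$. Both algebras have cyclic and separating vectors, so it is implemented by a unitary $W:\H\to\H\otimes\H$. The type I factor $W^*(1\otimes B(\H))W$ lies between $\A(O_1)$ and $\A(O_2)$. All inclusions $O_1\Subset O_2$ are conjugate under $\D$.
\end{proof}

\section{Holomorphic continuation of dilated states}\label{holo}

Fix a smooth even function $\chi:\RR\to[0,1]$, nonincreasing in $|u|$, equal to $1$ on $[-\frac12,\frac12]$ and supported in $(-\frac34,\frac34)$. For $\Re s\ge0$ put
\[
 \gamma_s(u)=u\,e^{-s\chi(u)} .
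\]
This function is odd, its modulus increases strictly with $|u|$, and its derivative $e^{-s\chi}(1-su\chi')$ never vanishes. So $\gamma_s$ embeds $\RR$ in $\CC$. For real $s$ it is a diffeomorphism of $\RR$ supported in $(-1,1)$. For real $s_\pm\ge0$ we set
\[
 \theta_{s_+,s_-}=\Ad U(\gamma_{s_+},\gamma_{s_-})|_{\R}.
\]
This \textbf{local dilation} is the identity on $\M$ and equals $\alpha_{s_+,s_-}$ on $\N$. The local dilations therefore form a commutative semigroup of normal endomorphisms of $\R$.

We recall the facts about annuli that we need. A pair of smooth Jordan curves $\varphi_{\rm in},\varphi_{\rm out}:S^1\to\CC$, the first lying inside the second, defines an annulus. Annuli form a semigroup under welding. It contains each diffeomorphism $\psi$ of the circle, as the pair $(\psi,\id)$. It has a central extension, to which families of annuli given by holomorphic families of curves lift holomorphically, locally in the parameter \cite[Theorem 5.13]{HT24}. By \cite[Theorem A]{HT25}, this extension has a holomorphic representation by bounded operators on $\H_c$. Up to nonzero scalars, diffeomorphisms act in the usual way, and the round annulus with ratio of radii $r<1$ acts as $r^{L_0}$.

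\begin{proposition}\label{prop:holo}
The map $(s_+,s_-)\mapsto\omega\circ\theta_{s_+,s_-}$, for $s_\pm>0$, extends to a holomorphic map $F:\{\Re s_+>0,\ \Re s_->0\}\to\R_*$. For real $t_\pm\ge0$,
\begin{align}
 F(s_++t_+,s_-+t_-)&=F(s_+,s_-)\circ\theta_{t_+,t_-},\label{eq:semi}\\
 F(s_++2\pi i,s_-)&=F(s_+,s_-+2\pi i).\label{eq:spin}
\end{align}
\end{proposition}
\begin{proof}
Conjugate $\gamma_s$ by the Cayley transform $u\mapsto(1+iu)/(1-iu)$, and call the resulting curve $\Gamma_s:S^1\to\CC$. On the support of $\chi$ we have $|\gamma_s|\le\frac34$, so $\frac17\le|\Gamma_s|\le7$ everywhere. By continuity from $s=0$, the curve winds once around the origin. It cuts the round annulus $\frac18\le|w|\le8$ into the two annuli
\[
 A_s=(w\mapsto w/8,\ \Gamma_s),\qquad B_s=(\Gamma_s,\ w\mapsto 8w),
\]
which depend holomorphically on $s$. Choose local holomorphic lifts, denote their actions by the same letters, and define vectors in $\H_{c_+}\otimes\H_{c_-}\subset\H$ by
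\[
 \zeta=(A_{s_+}\otimes A_{s_-})\Omega,\qquad \eta=(B_{s_+}\otimes B_{s_-})^*\Omega .
\]
The product $B_sA_s$ is a nonzero multiple of $64^{-L_0}$. Hence $\<\eta,\zeta\>\ne0$, and
\[
 F(s_+,s_-)(X)=\frac{\<\eta,X\zeta\>}{\<\eta,\zeta\>},\qquad X\in\R,
\]
is a normal functional. It does not depend on the lifts, and it is holomorphic in $(s_+,s_-)$.

For real $s$, the curve $\Gamma_s$ is a diffeomorphism of $S^1$. Up to scalars, $A_s=U(\Gamma_s)^*8^{-L_0}$ and $B_s=8^{-L_0}U(\Gamma_s)$. So for real $s_\pm$ both $\zeta$ and $\eta$ are multiples of $U(\gamma_{s_+},\gamma_{s_-})^*\Omega$, and $F(s_+,s_-)=\omega\circ\theta_{s_+,s_-}$.

Equation \eqref{eq:semi} holds for real $s_\pm$, hence everywhere. In the same way, for $a\in\M$ and $b\in\N$, the number $F(s_+,s_-)(ab)$ equals the right side of \eqref{eq:corr} for all complex $s_\pm$. Integrality of the spin gives \eqref{eq:spin} on these products, and normality extends it to $\R$.
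\end{proof}

Let $\C$ be the von Neumann algebra of all $X\in\R$ with $\theta_{0,t}(X)=X$ for every $t\ge0$. It is mapped into itself by each $\theta_{s,0}$. On this algebra we can apply the Cauchy argument of \cite{MTW}.

\begin{corollary}\label{co:limit}
As $s\to\infty$, the states $\omega\circ\theta_{s,0}|_\C$ converge in norm to a normal state $\psi_0$ of $\C$. It satisfies $\psi_0\circ\theta_{s,0}=\psi_0$ for all $s\ge0$.
\end{corollary}
\begin{proof}
By \eqref{eq:semi}, the restriction $F(s_+,s_-)|_\C$ is invariant under positive shifts of $s_-$. Being holomorphic, it does not depend on $s_-$. By \eqref{eq:spin} it is then $2\pi i$-periodic in $s_+$. So
\[
 \psi_z=F(s,1)|_\C,\qquad z=e^{-s},
\]
is a holomorphic $\C_*$-valued function on the punctured unit disc. By \eqref{eq:semi}, $\|\psi_{rz}\|\le\|\psi_z\|$ for $0<r\le1$, so it is bounded near $0$. The singularity is removable, and $\psi_z$ converges in norm to
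\[
 \psi_0=\frac1{2\pi i}\oint_{|z|=1/2}\psi_z\,\frac{dz}{z}\in\C_* .
\]
For real $s>0$ we have $\psi_{e^{-s}}=\omega\circ\theta_{s,0}|_\C$. Hence $\psi_0$ is an invariant state.
\end{proof}

If the second component of $U$ is trivial, then $\C=\R$ and $\psi_0$ is the product state. This is the chiral situation. In general, $\C$ is much smaller than $\R$.

\section{Fixed points of local dilations}\label{fixed}

The following Liouville theorem needs no hypothesis beyond the axioms.

\begin{theorem}\label{th:liouville}
An element of $\R$ that is fixed by all local dilations belongs to $\M$.
\end{theorem}
\begin{proof}
Let $f$ be such an element. Since $f=\theta_{s,s}(f)$ for every $s\geq0$,
\begin{equation}\label{eq:point}
 f\in\M\vee\A((-\varepsilon,\varepsilon)^2)\qquad\text{for all }0<\varepsilon\le\tfrac12 .
\end{equation}
Let $\tau_t$ be the flow of $\chi(u_+)\partial_{u_+}$, and $W(t)$ a one-parameter unitary group implementing it. The group $W$ commutes with $\M$, and its generator is bounded below. Put $f(t)=W(t)fW(t)^*$ and $I=(-\frac12,\frac12)$.

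For $t\in I$ and small $\varepsilon$, \eqref{eq:point} gives
\begin{equation}\label{eq:moved}
 f(t)\in\M\vee\A\big((t-\varepsilon,t+\varepsilon)\times(-\varepsilon,\varepsilon)\big)\subset\R .
\end{equation}
Moreover $f(t)\in\C$, because $\tau_t$ commutes with diffeomorphisms of $u_-$. The diffeomorphisms $\gamma_s\tau_t$ and $\tau_{e^{-s}t}\gamma_s$ are supported in $(-1,1)$ and agree near $0$. By \eqref{eq:point} they act in the same way on $f$, so
\begin{equation}\label{eq:scale}
 \theta_{s,0}(f(t))=f(e^{-s}t),\qquad t\in I,\ s\ge0 .
\end{equation}

For $0<\lambda\le1$, let $q_\lambda\in\C$ be the projection onto
\[
 \K_\lambda=\{\xi\in\H: f(t)\xi=f(t')\xi\text{ for all }t,t'\in\lambda I\}.
\]
We claim that $q_\lambda$ does not depend on $\lambda$. Let $\xi\in\K_\lambda$ and $t,t'\in\frac\lambda2I$. The vector
\[
 (f(t)-f(t'))W(r)\xi=W(r)\big(f(t-r)-f(t'-r)\big)\xi
\]
vanishes for $|r|<\lambda/4$. The left side has an analytic continuation in $r$ to a half-plane, so it vanishes for all real $r$. Hence $t\mapsto f(t)\xi$ is locally constant on $\RR$, and therefore constant. This proves the claim. Write $q=q_1$. By \eqref{eq:scale}, $\theta_{s,0}(q)=q_{e^{-s}}=q$.

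Now let $x=f(t)-f(t')$ with $t,t'\in I$. By \eqref{eq:scale}, $\theta_{s,0}(x)\to0$ strongly as $s\to\infty$. The state $\psi_0$ of Corollary \ref{co:limit} is normal and invariant, so
\[
 \psi_0(x^*x)=\lim_{s\to\infty}\psi_0(\theta_{s,0}(x^*x))=0 .
\]
Its support projection is thus dominated by $q$, and
\[
 \omega(q)=\lim_{s\to\infty}\omega(\theta_{s,0}(q))=\psi_0(q)=1 .
\]
Since $\Omega$ is separating for $\R$, we get $q=1$. That is, $f(t)=f$ for all $t\in I$.

Let $\gamma$ be a diffeomorphism of $u_+$ supported in a closed subinterval of $(-1,1)$ of length less than $1$. Some $t\in I$ lies outside this subinterval, so $U(\gamma,\id)$ commutes with $f=f(t)$ by \eqref{eq:moved}. Such $\gamma$ generate all diffeomorphisms with compact support in $(-1,1)$. The same reasoning applies with $u_+$ and $u_-$ interchanged. Hence $f$ commutes with $U(\gamma_+,\gamma_-)$ whenever both $\gamma_\pm$ have compact support in $(-1,1)$.

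By \eqref{eq:point} and locality, $f$ also commutes with $\A((\frac14,\frac12)\times(-\frac12,-\frac14))$. Applying the diffeomorphisms above, it commutes with $\A(O_1)$ for every $O_1\Subset O$. These algebras generate $\A(O)$, because $\alpha_{s,s}(b)\to b$ strongly as $s\to0$. So $f\in\A(O)'=\M$.
\end{proof}

We shall use the theorem in its dual form. For $k\geq1$, define a normal unital completely positive (ucp) map on $\R$ by
\[
 E_k=\frac1{k^2}\int_0^k\!\!\int_0^k\theta_{s_+,s_-}\,ds_+\,ds_- .
\]
It is $\M$-linear, it maps $\N$ into $\N$, and $\omega\circ E_k=\omega$ on $\N$.

\begin{corollary}\label{co:ergodic}
If $\psi\in\R_*$ vanishes on $\M$, then $\|\psi\circ E_k\|\to0$.
\end{corollary}
\begin{proof}
The conclusion holds for the functionals $\psi'-\psi'\circ\theta_{s_+,s_-}$, with $\psi'\in\R_*$, and therefore on their closed linear span. By Theorem \ref{th:liouville}, the annihilator of this span is $\M$. By the Hahn--Banach theorem, the span contains $\psi$.
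\end{proof}

\section{Energy of standard vectors}\label{energy}

Let $\Lambda:\MM_n\to\N$ be a ucp map. Since its range commutes with $\M$, the map $a\otimes y\mapsto a\Lambda(y)$ from $\M\otimes\MM_n$ to $\R$ is ucp as well. We obtain a normal state
\[
 \phi_\Lambda(a\otimes y)=\omega(a\Lambda(y)),
\]
and we write $\Psi_\Lambda\in\H\otimes\MM_n$ for its vector in the natural cone. We want to bound the energy of $\Psi_\Lambda$ independently of $n$ and $\Lambda$. The first step is to compare it with other vectors representing the same state.

\begin{lemma}\label{lem:BD}
Let $\xi\in\H\otimes\MM_n$ be a unit vector, and let $\Psi$ be the vector in the natural cone that gives the same state on $\M\otimes\MM_n$. For every edge generator $P$ and $r>0$,
\[
 1-\<\Psi,e^{-rP}\Psi\>\le2\big(1-\<\xi,e^{-rP}\xi\>\big).
\]
\end{lemma}
\begin{proof}
The vector $\eta=\left(\begin{smallmatrix}0&\xi\\ \hat J\xi&0\end{smallmatrix}\right)\in\H\otimes\MM_{2n}$ is fixed by the conjugation. Write $\eta=\eta_+-\eta_-$, with $\eta_\pm$ in the cone and with orthogonal supports. Then $|\eta|=\eta_++\eta_-$ gives the same functional on $\M\otimes\MM_{2n}$ as $\eta$. This functional is block diagonal, with blocks given by $\xi$ and $\hat J\xi$. By uniqueness, $|\eta|=\left(\begin{smallmatrix}\Psi&0\\0&\Psi'\end{smallmatrix}\right)$ for a unit vector $\Psi'$.

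By Lemma \ref{lem:borchers}, $S=e^{-rP}$ preserves the cone. In particular it commutes with the conjugation. By self-duality,
\[
 \<\Psi,S\Psi\>+\<\Psi',S\Psi'\>-2\<\xi,S\xi\>=\<|\eta|,S|\eta|\>-\<\eta,S\eta\>=4\<\eta_+,S\eta_-\>\ge0 .
\]
It remains to note that $\<\Psi',S\Psi'\>\le1$.
\end{proof}

\begin{proposition}\label{prop:energy}
There is a constant $\beta$, depending only on $c_\pm$, such that $\|P^{1/2}\Psi_\Lambda\|^2\le\beta$ for every edge generator $P$, every $n$ and every ucp map $\Lambda:\MM_n\to\N$.
\end{proposition}
\begin{proof}
The matrix $[\Lambda(e_{ij})]$ is positive. Taking its square root gives $b_{mj}\in\N$ with $\Lambda(e_{ij})=\sum_mb_{mi}^*b_{mj}$ and $\sum_{m,j}b_{mj}^*b_{mj}=1$. The vector
\[
 \xi=\sum_{m,j}b_{mj}\Omega\otimes e_{jm}
\]
represents $\phi_\Lambda$. Its energy may be infinite. We lower it by stretching the region in which the $b_{mj}$ are localized.

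The generator $P$ acts on one light-cone coordinate. On that circle, choose a M\"obius coordinate $y$ in which $P$ generates the translations $y\mapsto y+t$ and in which $(-1,1)$ is a half-line. The interval $[-\frac12,\frac12]$ becomes a compact interval $I_0$ in this open half-line. Fix a smooth function $0\le h\le1$, compactly supported in the half-line and equal to $1$ near $I_0$. For large $L$ put
\[
 w_L=1-(1-L^{-1/2})h+h_L .
\]
Here $0\le h_L\le1$ is a plateau function with two edges of fixed shape, placed beyond the support of $h$ on the unbounded side. We choose the length of its plateau so that $\int(w_L^{-2}-1)\,dy=0$. There is then a diffeomorphism $\rho_L$, compactly supported in the half-line, with $\rho_L'=w_L^{-2}$. It has slope $L$ on a fixed neighbourhood of $I_0$. Put $V_L=U(\rho_L)$. The integrals $\int(w_L')^2dy$ are bounded, so by \eqref{eq:FH}
\[
 \|P^{1/2}V_L\Omega\|^2\le\beta_0,
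\]
where $\beta_0$ depends only on the central charge. As $V_L$ commutes with $\M$, the vector $\xi_L=V_L\xi$ still represents $\phi_\Lambda$.

Fix $t\in\RR$. For large $L$, the diffeomorphism $y\mapsto\rho_L^{-1}(\rho_L(y)+t)$ agrees on $I_0$ with the translation by $t/L$. Hence $W_L=V_L^*e^{itP}V_L$ satisfies
\[
 W_Lb_{mj}W_L^*=\tilde b_{mj},\qquad\text{where }\ \tilde b_{mj}=e^{itP/L}b_{mj}e^{-itP/L}.
\]
It follows that
\[
 \<\xi_L,e^{itP}\xi_L\>-\<V_L\Omega,e^{itP}V_L\Omega\>=\Big\<\sum_{m,j}\tilde b_{mj}^{\,*}b_{mj}\Omega-\Omega,\ W_L\Omega\Big\>.
\]
This tends to $0$ as $L\to\infty$, since $\tilde b_{mj}^{\,*}\to b_{mj}^*$ strongly. Integrate against the Poisson kernel $r/(\pi(r^2+t^2))$, which turns $e^{itP}$ into $e^{-rP}$. By dominated convergence,
\[
 \limsup_{L\to\infty}\big(1-\<\xi_L,e^{-rP}\xi_L\>\big)=\limsup_{L\to\infty}\big(1-\<V_L\Omega,e^{-rP}V_L\Omega\>\big)\le r\beta_0 .
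\]
Lemma \ref{lem:BD} gives $1-\<\Psi_\Lambda,e^{-rP}\Psi_\Lambda\>\le2r\beta_0$. Divide by $r$ and let $r\to0$.
\end{proof}

We now combine this bound with the Liouville theorem.

\begin{proposition}\label{prop:invariant}
Let $\Lambda_k:\MM_{n_k}\to\N$ be any sequence of ucp maps, and put $\Psi_k=\Psi_{E_k\circ\Lambda_k}$. Then $\|U(g)\Psi_k-\Psi_k\|\to0$ for every $g\in G$.
\end{proposition}
\begin{proof}
The elements $g$ for which the conclusion holds form a subgroup $G_1$ of $G$.

First let $g$ belong to the two-parameter group that fixes $u_\pm=1$ and $u_\pm=-1$. Then $U(g)$ normalizes $\M$ and fixes $\Omega$, so it preserves the natural cones. Thus $U(g)\Psi_k$ is the vector in the cone that represents the state
\[
 a\otimes y\longmapsto\omega\big(a\,\Ad U(g)(E_k\Lambda_k(y))\big).
\]
Choose $\gamma=(\gamma_+,\gamma_-)$, with both components supported in $(-1,1)$, that agrees with $g$ on $O_0$. The map $\Ad U(\gamma)$ is the identity on $\M$ and equals $\Ad U(g)$ on $\N$. So $\psi=(\omega\circ\Ad U(\gamma)-\omega)|_\R$ vanishes on $\M$. The states represented by $U(g)\Psi_k$ and $\Psi_k$ differ by $a\otimes y\mapsto\psi\circ E_k(a\Lambda_k(y))$. By \eqref{eq:PS} and Corollary \ref{co:ergodic},
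\[
 \|U(g)\Psi_k-\Psi_k\|^2\le\|\psi\circ E_k\|\longrightarrow0 .
\]

Next let $P$ be an edge generator and $\lambda>0$. Some $g$ as above satisfies $U(g)^*PU(g)=\lambda P$. Since $|e^{ix}-1|^2\le2|x|$, Proposition \ref{prop:energy} gives
\[
 \limsup_k\|(e^{itP}-1)\Psi_k\|^2=\limsup_k\|(e^{itP}-1)U(g)\Psi_k\|^2\le2|t|\lambda\beta .
\]
Letting $\lambda\to0$, we see that $G_1$ contains the one-parameter groups of the four edge generators. These generate $G$.
\end{proof}

\section{From uniform clustering to a normal product state}\label{main}

If the net has a gap, almost invariant vectors are close to the range of $E_\Omega$. Uniform clustering only controls vectors that come from bounded operators. To apply it to $\Psi_\Lambda$ we use the little Grothendieck inequality of Pisier and Haagerup \cite{Pisier,Haagerup85}: a bounded linear map $\Xi$ from a $C^*$-algebra to a Hilbert space satisfies
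\begin{equation}\label{eq:groth}
 \sum_i\|\Xi(x_i)\|^2\le\|\Xi\|^2\Big(\Big\|\sum_ix_i^*x_i\Big\|+\Big\|\sum_ix_ix_i^*\Big\|\Big)
\end{equation}
for every finite family $(x_i)$.

\begin{lemma}\label{lem:groth}
There is a numerical constant $C$ such that, for all $\Lambda$ and all $s>0$,
\[
 \big\|(e^{-sH}-E_\Omega)\,e^{-(\log\Delta)^2}\Psi_\Lambda\big\|\le C\,\|\Xi_s\| .
\]
\end{lemma}
\begin{proof}
Write $\Psi_\Lambda=\sum_{i,j}\psi_{ij}\otimes e_{ij}$. The state $\phi_\Lambda$ restricts to $\omega$ on $\M$, so $\sum\|a\psi_{ij}\|^2=\|a\Omega\|^2$ for $a\in\M$. The formula $b_{ij}a\Omega=a\psi_{ij}$ therefore defines operators $b_{ij}\in\M'=\A(O)$ with $\sum b_{ij}^*b_{ij}=1$. From $\hat J\Psi_\Lambda=\Psi_\Lambda$ we get $J\psi_{ij}=\psi_{ji}$, and so
\[
 b_{ij}^*\Omega=J\Delta^{1/2}\psi_{ij}=\Delta^{-1/2}\psi_{ji}.
\]
Let $p$ be the Schwartz function with $\int p(t)e^{it\lambda}dt=e^{-\lambda/4-\lambda^2}$, and put
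\[
 x_{ij}=\int p(t)\,\Delta^{it}b_{ij}\Delta^{-it}\,dt\in\A(O).
\]
Then $\|\sum x_{ij}^*x_{ij}\|\le\|p\|_1^2$, and
\[
 x_{ij}\Omega=\Delta^{-1/4}e^{-(\log\Delta)^2}\psi_{ij},\qquad
 x_{ij}^*\Omega=\Delta^{1/4}e^{-(\log\Delta)^2}\Delta^{-1/2}\psi_{ji}=x_{ji}\Omega .
\]
Hence $x_{ij}^*=x_{ji}$, and also $\|\sum x_{ij}x_{ij}^*\|\le\|p\|_1^2$. The claim is \eqref{eq:groth} for $\Xi_s$ and the family $(x_{ij})$, with $C=\sqrt2\,\|p\|_1$.
\end{proof}

\begin{proposition}\label{prop:matrix}
If the net is uniformly clustering, then
\[
 \varepsilon_k:=\sup_{n,\Lambda}\big\|\phi_{E_k\circ\Lambda}-\omega\otimes(\omega\circ\Lambda)\big\|\longrightarrow0,
\]
where $\Lambda$ runs over all ucp maps $\MM_n\to\N$.
\end{proposition}
\begin{proof}
Take any sequence $\Lambda_k$, and let $\Psi_k$ be as in Proposition \ref{prop:invariant}. The operators $e^{-sH}$ and $e^{-(\log\Delta)^2}$ are averages of one-parameter subgroups of $U(G)$ against probability measures; for the second this is the Bisognano--Wichmann property. By Proposition \ref{prop:invariant} and dominated convergence,
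\[
 \|e^{-sH}\Psi_k-\Psi_k\|\to0,\qquad \|e^{-(\log\Delta)^2}\Psi_k-\Psi_k\|\to0 .
\]
Lemma \ref{lem:groth} then gives $\limsup_k\|(1-E_\Omega)\Psi_k\|\le C\|\Xi_s\|$ for every $s$. By Lemma \ref{lem:cluster}, $\delta_k:=\|(1-E_\Omega)\Psi_k\|$ tends to $0$.

The vector $E_\Omega\Psi_k$ gives a product functional $\omega\otimes\nu_k$, at distance at most $2\delta_k$ from $\phi_{E_k\circ\Lambda_k}$. Restricting to the matrix algebra, $\|\nu_k-\omega\circ\Lambda_k\|\le2\delta_k$. Hence $\|\phi_{E_k\circ\Lambda_k}-\omega\otimes(\omega\circ\Lambda_k)\|\le4\delta_k$. The sequence $\Lambda_k$ was arbitrary.
\end{proof}

Injectivity has not been used so far. It enters through its equivalence with semidiscreteness (see \cite[Section 9.3]{BO}): if $\N$ is injective, there are nets of ucp maps $\Phi_i:\N\to\MM_{n_i}$ and $\Lambda_i:\MM_{n_i}\to\N$ with $\Lambda_i\Phi_i(b)\to b$ $\sigma$-weakly for every $b\in\N$. Note that all local algebras are isomorphic, by covariance.

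\begin{theorem}\label{th:main}
For a two-dimensional conformal net the following are equivalent.
\begin{itemize}
\item[(a)] The net is split.
\item[(b)] The local algebras are injective, and modular compactness holds.
\item[(c)] The local algebras are injective, and the net is uniformly clustering.
\end{itemize}
\end{theorem}
\begin{proof}
The implication (a)$\Rightarrow$(b) is known. In a split net, $\A(O)$ is generated by an increasing sequence of type I factors, so it is injective. Compactness is \cite[Proposition 2.3]{BDL90}. The implication (b)$\Rightarrow$(c) is Lemma \ref{lem:cluster}.

Assume (c). Let $X=\sum_ja_jb_j$ be a finite sum with $a_j\in\M$ and $b_j\in\N$, and put $X^\otimes=\sum_ja_j\otimes b_j$, acting on $\H\otimes\H$. By \eqref{eq:corr}, $\omega(\theta_{s,s}(X))\to\sum_j\omega(a_j)\omega(b_j)$ as $s\to\infty$. So
\[
 \phi_0(X)=\sum_j\omega(a_j)\omega(b_j)
\]
defines a state on the $C^*$-algebra generated by $\M$ and $\N$. Its GNS representation is $X\mapsto X^\otimes$, whence $\|X^\otimes\|\le\|X\|$.

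With $\Phi_i$ and $\Lambda_i$ as above,
\[
 \omega(E_k(X))-\phi_0(X)=\lim_i\big(\phi_{E_k\circ\Lambda_i}-\omega\otimes(\omega\circ\Lambda_i)\big)\Big(\sum_ja_j\otimes\Phi_i(b_j)\Big).
\]
The argument on the right has norm at most $\|X^\otimes\|$. Therefore
\[
 |\omega(E_k(X))-\phi_0(X)|\le\varepsilon_k\|X\| .
\]
By Proposition \ref{prop:matrix} and the Kaplansky density theorem, the normal states $\omega\circ E_k$ form a Cauchy sequence in $\R_*$. Their limit is a normal state that extends $\phi_0$. Proposition \ref{prop:product} gives (a).
\end{proof}

\begin{corollary}\label{co:gap}
A two-dimensional conformal net with injective local algebras and a gap is split. This applies in particular if the local algebras are injective and $H$ has compact resolvent, however fast its eigenvalue counting function grows.
\end{corollary}
\begin{proof}
Combine Lemma \ref{lem:cluster} and Theorem \ref{th:main}.
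\end{proof}

\begin{remark}
Suppose that the net is generated by an increasing sequence of split conformal subnets. Then its local algebras are injective, so it is split exactly when it satisfies modular compactness. It is split in particular if the gaps of the subnets are bounded away from zero. The non-split net of \cite{MTW} is generated by such a sequence, with charges in $\frac1{n!}\ZZ$, and there the gaps tend to zero.
\end{remark}

\begin{remark}
Corollary \ref{co:gap} needs diffeomorphism covariance. The infinite tensor products of \cite[Section 6]{CW} are M\"obius covariant nets on the circle that are not split. They have injective local algebras, and the spectrum of $L_0$ consists of integers. Taking such a net on each light ray gives a two-dimensional M\"obius covariant net with injective local algebras and a gap that is not split.
\end{remark}

\section{Outlook}\label{outlook}

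Theorem \ref{th:liouville} holds for all two-dimensional conformal nets, and Proposition \ref{prop:matrix} for all uniformly clustering ones. Only the last step, from matrix algebras to $\N$, uses injectivity. We know of no two-dimensional conformal net whose local algebras are not injective. If injectivity follows from the axioms, it can be deleted from Theorem \ref{th:main}.

We have shown that, for injective local algebras, a gap is sufficient for the split property. We have not shown that it is necessary. The analogy with spaces of nonnegative curvature and finite volume suggests that it is. One may also ask whether a net for which $H$ has compact resolvent must satisfy the trace class condition. On the circle, the split property is an input to the proof of that condition \cite{HT26}, and Corollary \ref{co:gap} now supplies this input in two dimensions for nets with injective local algebras.

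\end{document}
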